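\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\lex}{lex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{On the minimum number of rainbow matchings\\ for partite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F_1,\ldots,\F_t\subseteq[n]^k$ have $s$ edges each. Aharoni and Howard
conjectured that there is a rainbow matching once $s>(t-1)n^{k-1}$. We study
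how many there must be, for all $k,t$ and all $n$ above an absolute constant.
Let $r$ be the distance from $s$ to the nearest multiple of $n^{k-1}$. We prove
that $t$ copies of a lexicographic initial segment have the fewest rainbow
matchings if $r\le (t-1-O(1/n))(n-1)^{k-1}$. When $n\ge 3k/2$, this determines
the minimum for every $s$.

The conclusion can fail for $r=(t-1)(n-1)^{k-1}+1$, and for $t=2$ we find
exactly when it holds. With no condition on $r$, we show that lexicographic
segments are optimal up to a factor $1-\ee^{-n/4}$.
\end{abstract}

\section{Introduction}

Write $[n]:=\{1,\ldots,n\}$ and $(z)_t:=z(z-1)\cdots(z-t+1)$. We view $[n]^k$
as the edge set of the complete $k$-partite $k$-graph with $n$ vertices in each
class, so two edges are disjoint when they differ in every coordinate. The
{\it star} at a vertex consists of the $n^{k-1}$ edges containing it. A
{\it rainbow matching} for $\F_1,\ldots,\F_t\subseteq[n]^k$ is a sequence
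$(e_1,\ldots,e_t)$ of pairwise disjoint edges with $e_i\in\F_i$ for $i\in[t]$.

Erd\H{o}s \cite{Er} asked how many edges force a $k$-graph to have $t$ disjoint
edges. Rainbow versions of his problem were raised by Huang, Loh and Sudakov
\cite{HLS} and by Aharoni and Howard \cite{AH}. The partite version, from
\cite{AH}, reads as follows.

\begin{conjecture}\label{AHC}
If $\F_1,\ldots,\F_t\subseteq[n]^k$ and $|\F_i|>(t-1)n^{k-1}$ for $i\in[t]$,
then there is a rainbow matching.
\end{conjecture}

The cases $t=2$ and $k\le3$ were settled in \cite{AH}. Lu and Yu \cite{LY}
proved the conjecture for $n\ge3(k-1)(t-1)$, and Kiselev and Kupavskii
\cite{KK} for $t\ge470$. Kupavskii and Popova \cite{KP} studied families of
unequal sizes.

These results produce one rainbow matching. We ask for the least possible
number of them. Write $s=mn^{k-1}+\rho$ with $0\le\rho<n^{k-1}$. The first $s$
edges in lexicographic order form $m$ stars and part of another, all centred in
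one class. So $t$ copies of this family have
\[
\lex(s):=\big((n-1)_{t-1}\big)^{k-1}(m)_{t-1}\big((m-t+1)n^{k-1}+t\rho\big)
\]
rainbow matchings. For matchings in a single family, lexicographic segments
were shown to be optimal by Keough and Radcliffe \cite{KR} among bipartite
graphs, and by Das, Gan and Sudakov \cite{DGS} among small subfamilies of
$\binom{[n]}{k}$. Our main result treats $t$ different families.

\begin{theorem}\label{main}
There are absolute constants $n_0$ and $C$ with the following property. Let
$n\ge n_0$, $k\ge1$ and $2\le t\le n$. Let $\F_1,\ldots,\F_t\subseteq[n]^k$
have at least $s$ edges each, and let $r$ be the distance from $s$ to the
nearest multiple of $n^{k-1}$.
\begin{itemize}
\item[(i)] There are at least $(1-\ee^{-n/4})\lex(s)$ rainbow matchings.
\item[(ii)] There are at least $\lex(s)$ rainbow matchings if $t=2$ and
$r\le(n-1)^{k-1}$, or if $t\ge3$ and $r\le(t-1-C/n)(n-1)^{k-1}$.
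\end{itemize}
\end{theorem}

Part (ii) always applies to $s=(t-1)n^{k-1}+1$. It applies to every $s$ when
$n\ge3k/2$, since then $(1-1/n)^{k-1}\ge\ee^{-2/3}>1/2$.

\begin{coro}\label{cor}
Let $n\ge n_0$ and $t\ge2$. Families as in Conjecture~\ref{AHC} have at least
$t!\,((n-1)_{t-1})^{k-1}$ rainbow matchings, and this is best possible. If also
$n\ge3k/2$, then for every $s$ the minimum number of rainbow matchings for $t$
families of size $s$ is $\lex(s)$.
\end{coro}

The theorem in \cite{LY} also allows each family to use only some of the
classes. That case reduces to ours by extending each edge in all possible ways.

The range of $r$ in (ii) is exact for $t=2$. Put $u:=(n-1)^{k-1}$, and suppose
$1\le m\le n-2$ and $r>u$. Let $H:=[m]\times[n]^{k-1}$. Fix disjoint edges
$e\in H$ and $e'\in\{n\}\times[n]^{k-1}$. In the star
$\{m+1\}\times[n]^{k-1}$, choose a set $G_1$ of $\rho+1$ edges meeting $e'$,
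and a set $G_2$ of $\rho-1$ edges that includes all $u$ edges disjoint from
$e$. Then $H\cup G_1$ and $H\cup G_2$ have $\lex(s)$ rainbow matchings.
Deleting $e$ from the first family destroys $mu$ of them, and then adding $e'$
to the second creates $mu-1$. We obtain two families of size $s$ with
$\lex(s)-1$ rainbow matchings. (For $m=0$ the bound $\lex(s)$ is trivial, and
for $m\ge n-1$ it is the union bound.) Hence, for $t=2$ and $n\ge n_0$, the
minimum is $\lex(s)$ for all $s$ if and only if $n^{k-1}\le2(n-1)^{k-1}+1$.

For $3\le t<n$ and large $k$, the conclusion of (ii) fails when $r=(t-1)u+1$
and $s=tn^{k-1}-r$. Choose $l$ with $(1-\frac1{n-1})^l<1/t$, and let $k$ be so
large that $n^{k-1-l}>2r$. Let $H:=[t]\times[n]^{k-1}$. Let $B_2$ consist of
$r$ edges of $[t]\times[n-1]^{k-1}$ that have a $1$ in one of the coordinates
$2,\ldots,l+1$. For $i\ne2$, let $B_i\subseteq H$ consist of edges with a $1$
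in all these coordinates, where $|B_1|=r+1$ and $|B_i|=r$ for $i\ge3$. Put
$p:=((n-1)_{t-1})^{k-1}$. Edges of different $B_i$ intersect, so the families
$H\setminus B_i$ have exactly $\lex(s)-(t-1)!\,p$ rainbow matchings. Adding
$(n,\ldots,n)$ to the first family makes all sizes $s$, and creates at most
$t!\,p\,(1-\frac{r}{tu})<(t-1)!\,p$ new ones.

Following Kiselev and Kupavskii \cite{KK}, who build on Frankl and Kupavskii
\cite{FK}, we intersect the families with a random perfect matching and use the
eigenvalues of the disjointness graph. In Sections 2--4 we show that families
with at most $\lex(s)$ rainbow matchings are, on average, within about half a
star of one integer combination of stars. In Section 5 we count matchings near
such a combination.

We have not computed $n_0$, and Theorem~\ref{main} says nothing about smaller
$n$. It also leaves some sizes undecided when $t\ge3$ and $k$ is large.

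\begin{question}
Does Corollary~\ref{cor} hold for all $n$? For $t\ge3$, exactly which sizes $s$
have minimum $\lex(s)$?
\end{question}

\section{Random perfect matchings}

In this section we collect the analytic tools. Throughout, $n$ is large.
Statements with $o(1)$ refer to sequences of instances with $n\to\infty$, in
which the other parameters may vary unless declared fixed.

For real functions on $[n]^k$, put $\int g:=n^{1-k}\sum_e g(e)$,
$\langle g,h\rangle:=\int gh$ and $\|g\|^2:=\int g^2$. The indicator $\one_v$
of the star at $v$ has integral $1$. Let $a_v(g):=\langle g,\one_v\rangle$. Put
\[
N(g_1,\ldots,g_t):=((n)_t)^{1-k}\sum g_1(e_1)\cdots g_t(e_t),
\]
summed over all sequences of pairwise disjoint edges. The edges disjoint from
$e$ form a copy of $[n-1]^k$. Let $g^e$ be the restriction of $g$ to this copy,
where all notation is used with $n-1$ in place of $n$. Define
\[
Ug(e):=\int g^e,\qquad Sg:=\int g-Ug,\qquad \lambda:=(n/(n-1))^{k-1}.
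\]
Then $Ug\le\lambda\int g$ for $g\ge0$, and
$N(g,h)=\langle g,Uh\rangle=\int g\int h-\langle g,Sh\rangle$.

Let {\it level} $d$ be the span of the functions that depend on $d$ coordinates
and have mean zero in each of them. The levels form an orthogonal
decomposition, and $U/(n-1)$ multiplies level $d$ by $(-1/(n-1))^d$. So $S$
fixes levels $0$ and $1$, and multiplies level $d\ge2$ by $(-1/(n-1))^{d-1}$.
The projection to level $1$ is given by
\begin{equation}\label{P1}
P_1g=\sum_v b_v(\one_v-1/n),\qquad \|P_1g\|^2=\sum_v b_v^2,\qquad
\mbox{where } b_v:=a_v(g)-\frac1n\int g.
\end{equation}

Let $M$ be a uniformly random perfect matching of $[n]^k$, and let
$X_g:=\sum_{e\in M}g(e)$. Then $\E X_g=\int g$ and
$\E X_gX_h=\langle g,h\rangle+N(g,h)$. Hence
\begin{equation}\label{var}
\Var X_g=\|g\|^2-\langle g,Sg\rangle\le\frac n{n-1}\|g\|^2 .
\end{equation}
A {\it star sum} is an integer combination $c$ of the functions $\one_v$. It
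satisfies $Sc=c$, and $X_c$ always equals the integer $\int c$. A
{\it Boolean} function takes values in $\{0,1\}$.

We begin with a hypercontractive inequality.

\begin{lemma}\label{hyper}
Let $g\ge0$ and $p:=(n-1)/(n-2)$. Then $\int(Ug)^{n-1}\le n^2(\int g^p)^{n-2}$.
\end{lemma}

\pf It suffices to show that $T:=U/(n-1)$ is a contraction from $L^p$ to
$L^{n-1}$ for the uniform probability measure. Since $p\le n-1$, the usual
tensorization by Minkowski's inequality reduces this to $k=1$. Let $\E g=1$, so
that $Tg=1-(g-1)/(n-1)$. We have $\ee^{1-z}\le3-2z+z\ln z$ for $z\ge0$, because
the difference is convex and has a double zero at $1$. With Jensen's
inequality, this gives
\[
\E(Tg)^{n-1}\le\E\,\ee^{1-g}\le1+\E(g\ln g)\le\exp\E(g\ln g)\le(\E g^p)^{n-2},
\]
as required. \qed

\begin{lemma}\label{mgf}
For every function $w$ and $|\tau|\le1/2$, we have
$\E\exp(\tau(X_w-\int w))\le\exp(2\tau^2\int(\ee^{|w|}-1))$.
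\end{lemma}

\pf Carlen, Lieb and Loss \cite{CLL} proved that
$\E\prod_ig_i(\pi(i))\le\prod_i(\frac1n\sum_ag_i(a)^2)^{1/2}$ for nonnegative
functions $g_1,\ldots,g_n$ on $[n]$ and a uniform permutation $\pi$. Generate
$M$ by $k$ independent permutations and apply this to each in turn. For
$g\ge0$ we get
\[
\E\prod_{e\in M}g(e)\le\Big(\frac1n\int g^2\Big)^{n/2}
\le\exp\Big(\frac12\int(g^2-1)\Big).
\]
Now take $g=\ee^{\tau w}$ and use
$\ee^{2\tau w}-1-2\tau w\le4\tau^2(\ee^{|w|}-1)$. \qed

The next two lemmas are in the spirit of the Friedgut--Kalai--Naor theorem
\cite{FKN}. Cao, Lu and Zhang \cite{CLZ} give related approximations by stars,
and the fourth moment estimate in Lemma~\ref{sparse} also occurs in their
Lemma 3.2.

\begin{lemma}\label{fkn}
Let $f$ be Boolean and $\nu:=\Var X_f$. Then $\|f-c\|^2=O(\nu)$ for some star
sum $c$, and $\E(X_f-\int f)^4=O((1+\nu)^2)$.
\end{lemma}

\pf It suffices to find a star sum $c$ with $\int(\ee^{|f-c|}-1)=O(\nu)$. The
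second assertion then follows from Lemma~\ref{mgf} with $w=f-c$ and
$\tau=\pm1/(2\sqrt{1+\nu})$. We may assume that $\delta:=\nu/n$ is below a
small constant, as otherwise $c=0$ works. In the rest of this proof,
expectations are over a uniform edge.

Let $\ell$ be the projection of $f$ to levels $0$ and $1$. By (\ref{var}),
$\E(f-\ell)^2=O(\delta)$. Write $\ell=\sum_j\xi_j$, where $\xi_j$ depends only
on coordinate $j$ and takes values in an interval of length $1$. Then
\[
\prod_j|\E\,\ee^{2\pi \mathrm{i}\xi_j}|\ge\E\cos2\pi(\ell-f)\ge1-O(\delta).
\]
So there are reals $\theta_j$ with
$\sum_j\E(1-\cos2\pi(\xi_j-\theta_j))=O(\delta)$. With
$c_j:=\lfloor\xi_j-\theta_j+1/2\rfloor$, this gives
$\sum_j\Var(\xi_j-c_j)=O(\delta)$. Thus $f-\sum_jc_j$ is integer-valued and has
variance $O(\delta)$. Let $c_0$ be an integer nearest to its mean, and let
$c:=c_0+\sum_jc_j$. Then $\E(f-c)^2=O(\delta)$.

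Up to a constant, $c$ is a sum of independent Bernoulli variables, so its
distribution is log-concave. It puts mass $O(\delta)$ outside $\{0,1\}$. Hence
its point probabilities decay with ratio $O(\sqrt\delta)$ from $2$ upwards and
from $-1$ downwards. Therefore $\E(\ee^{|f-c|}-1)=O(\delta)$. \qed

\begin{lemma}\label{sparse}
Let $w$ be integer-valued with $\|w\|=O(1)$. Then $O(n^{1/4})$ vertices satisfy
$|a_v(w)|\ge n^{-1/8}$. If $Z$ is a set of $O(n^{1/4})$ vertices containing
them all, then
\[
\Big\|Sw-\sum_{v\in Z}a_v(w)\one_v\Big\|=o(1),\qquad
\sum_{v\in Z}|a_v(w)|\le\int|w|+o(1),
\]
and the edges containing two vertices of $Z$ have measure $o(1)$.
\end{lemma}

\pf We have $\int|w|\le\|w\|^2=O(1)$, so (\ref{P1}) gives the first assertion.
Let $z:=\sum_{v\in Z}\one_v$. Then $\int z(z-1)\le|Z|^2/n=o(1)$. This gives the
last assertion, and also
$\sum_{v\in Z}|a_v(w)|\le\int|w|z\le\int|w|+o(1)$ by Cauchy--Schwarz.

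With $b_v$ as in (\ref{P1}) for $w$, let
$g:=\sum_{v\notin Z}b_v(\one_v-1/n)$. This is a sum of $k$ independent
functions of mean zero, each bounded by $O(n^{-1/8})$. So
$\int g^4\le O(n^{-1/4})\|g\|^2+3\|g\|^4/n=o(1)$. Since $|w|^{4/3}\le w^2$,
H\"older's inequality gives
\[
\|g\|^2\le\sum_{v\notin Z}b_v^2=\langle w,g\rangle
\le\|w\|^{3/2}\Big(\int g^4\Big)^{1/4}=o(1).
\]
Finally, $\|Sw-P_1w\|=O(n^{-1/2})$ and
$\|P_1w-g-\sum_{v\in Z}a_v(w)\one_v\|=O(n^{-1/4})$. \qed

We also need three facts about two families with few disjoint pairs.

\begin{lemma}\label{cross}
Let $g,g'$ be Boolean, with integrals $z\ge1$ and $z'$, and let $N:=N(g,g')$.
\begin{itemize}
\item[(a)] If $z\le9/8$, then $N\ge(z+z'-2)/2$.
\item[(b)] If $z\ge9/8$, then $zz'=O(N+1/n)$.
\item[(c)] If $z-1$, $|z'-1|$ and $N$ are at most $n^{-2}\lambda^{-1}$, then
$N\ge(z-1)/2$.
\end{itemize}
\end{lemma}

\pf Let $h:=g-g'$. By (\ref{var}),
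\begin{equation}\label{dd}
2N+z+z'-2zz'=\tfrac12\Var X_{g+g'}+\tfrac12(\|h\|^2+\langle h,Sh\rangle)
\ge\tfrac12\Var X_{g+g'}+\tfrac14\|h\|^2 .
\end{equation}
As $\|h\|^2\ge|z-z'|$, we get $N\ge(z+z'-2)/2+(z-1)(z'-1)+|z-z'|/8$. This
proves (a).

Every eigenvalue $\mu$ of $S$ has $\mu^2\le\mu+3/n$. Also
$\langle g',Sg'\rangle\le z'^2$, because $N(g',g')\ge0$. Hence
$zz'-N\le\|g\|\,\|Sg'\|\le zz'/\sqrt z+\sqrt{3zz'/n}$, which proves (b).

For (c), put $\delta:=n^{-2}\lambda^{-1}$. By (\ref{var}) and (\ref{dd}),
$\Var X_{g'}=O(\delta)$. So $\|g'-c\|^2=O(\delta)$ for a star sum $c$, by
Lemma~\ref{fkn}. Unless $c$ is a Boolean function of one coordinate, it lies
outside $\{0,1\}$ on at least $n^{k-2}$ edges, which is impossible. Since
$\int c=1+O(\delta)$, we have $c=\one_v$ for some $v$. Thus
$Ug'(e)\ge1-O(\lambda\delta)\ge1/2$ whenever $v\notin e$, and
$N=\langle g,Ug'\rangle\ge(z-1)/2$. \qed

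\section{Distinct representatives}

In this section we count the rainbow matchings inside one perfect matching.
Let $L_t$ be the piecewise linear function that agrees with $(z)_t$ at the
nonnegative integers. It is convex and nondecreasing, and
$\lex(s)=((n)_t)^{k-1}L_t(s/n^{k-1})$. For an integer $m\ge t-1$, let
\[
\Delta_m(f_1,\ldots,f_t):=N(f_1,\ldots,f_t)-(m)_t
-(m)_{t-1}\sum_i\Big(\int f_i-m\Big).
\]
If all $f_i$ have integral $x\in[m,m+1]$, then $\Delta_m=N-L_t(x)$. Writing
$\int f_i=m+\varepsilon_i$, we have
$\Delta_m(f_i,f_j)=m+\varepsilon_i\varepsilon_j-\langle f_i,Sf_j\rangle$. For
each $j\in[t]$,
\begin{equation}\label{rec}
\Delta_m(f_1,\ldots,f_t)=\int f_j(e)\,\Delta_{m-1}(f_i^e:i\ne j)
+(m-1)_{t-2}\sum_{i\ne j}\Delta_m(f_i,f_j).
\end{equation}
This follows from $N(f_1,\ldots,f_t)=\int f_j(e)N(f_i^e:i\ne j)$ and
$\int f_j(Uf_i-m+1)=m\varepsilon_i+\varepsilon_j+\Delta_m(f_i,f_j)$.

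When $k=1$, Boolean functions are sets $A_1,\ldots,A_t$, and $N$ counts their
systems of distinct representatives (SDRs). For such sets, put
\begin{gather*}
Y_i:=|A_i|-m,\qquad D_{ij}:=|Y_i-Y_j|,\qquad \Theta_{ij}:=D_{ij}(D_{ij}-1),
\qquad \sigma_{ij}:=\Delta_m(A_i,A_j),\\
\Gamma_{ij}:=\min\{|A_i\setminus A_j|,|A_j\setminus A_i|\},\qquad
W_{ij}:=|A_i\triangle A_j|=D_{ij}+2\Gamma_{ij}\le1+\Theta_{ij}+2\Gamma_{ij}.
\end{gather*}
A bar denotes the average over all indices, or over all pairs of distinct
indices. Let $\omega$ be the proportion of $i$ with $Y_i\notin\{0,1\}$, and let
$d$ be the distance from $\bar Y$ to $[0,1]$. If $Y_i\le Y_j$, then
\[
\sigma_{ij}-\Gamma_{ij}=Y_i(Y_j-1)
=\tfrac12\big(Y_i(Y_i-1)+Y_j(Y_j-1)-\Theta_{ij}\big),
\]
and $Y_i(Y_j-1)\ge-\Theta_{ij}/4$. So $\bar\sigma-\bar\Gamma$ is at least both
$2\omega-\bar\Theta/2$ and $-\bar\Theta/4$. Consequently,
\begin{equation}\label{sig}
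\bar\sigma=\bar Y(\bar Y-1)+\frac12\bar W-\frac1{2t}\overline{D^2}
\ \ge\ 0.4\,\omega+\bar\Gamma-0.3\,\bar\Theta .
\end{equation}

\begin{lemma}\label{major}
If $D_{ij}\le t/4$ for all $i,j$, then $N(A_1,\ldots,A_t)\ge L_t(m+\bar Y)$ and
$\bar\sigma\ge\bar\Gamma$.
\end{lemma}

\pf Order the sets by increasing size. We first show that
\begin{equation}\label{prod}
\prod_i(|A_i|-i+1)\ge L_t(m+\bar Y),
\end{equation}
with all factors positive, provided $m+\bar Y>t-1$. Let
$m':=\lfloor m+\bar Y\rfloor$, $y_i:=|A_i|-m'$ and $p:=\sum_iy_i$. Let
$\xi_i:=m'-i+1+y_i$. Define $\xi_i'$ in the same way, but with $y_i$ replaced
by $0$ for $i\le t-p$ and by $1$ for $i>t-p$. The $\xi_i'$ are positive and
nonincreasing, with product $L_t(m+\bar Y)$.

We claim that for every $J\subseteq[t]$, the sum $\sum_{i\in J}\xi_i$ is at
least the sum of the last $|J|$ terms $\xi_i'$. Let $I$ count the pairs $i<j$
with $i\in J$ and $j\notin J$. The claim says that
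$I+\sum_{i\in J}y_i\ge\min\{|J|,p\}$, that is,
\[
I\ge\min\Big\{\sum_{i\in J}(1-y_i),\ \sum_{j\notin J}y_j\Big\}.
\]
This statement is unchanged if we replace $y$ by $1-y$, reverse the order and
complement $J$. So assume $|J|\ge t/2$, and that the first sum is positive. If
$j\notin J$ and $y_j\ge1$, then $\sum_{i\in J}(y_j-y_i)>|J|(y_j-1)$. Each term
is at most $t/4$, so more than $2(y_j-1)$ terms are positive. Thus $j$
contributes at least $y_j$ to $I$, and the claim follows.

The claim shows that all $\xi_i>0$. Sort both sequences increasingly. Then
$\sum_i\ln(\xi_i/\xi_i')\ge\sum_i(\xi_i-\xi_i')/\xi_i\ge0$ by the claim and
partial summation. This proves (\ref{prod}), and choosing representatives
greedily gives the first assertion.

By (\ref{prod}) and convexity,
$\prod_i(z+Y_i-i+1)-(z)_t-(z)_{t-1}\sum_iY_i\ge0$ for all large integers $z$.
This polynomial has degree at most $t-2$, and its coefficient of $z^{t-2}$ is
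$\sum_{i<j}Y_i(Y_j-1)$. Hence $\bar\sigma\ge\bar\Gamma$. \qed

\begin{lemma}\label{large}
Let $m\to\infty$ and $2\le t\le m+1$, and suppose $|Y_i|\le m^{0.6}$ for
$i\in[t]$. Put $K:=\binom t2(m-1)_{t-2}$ and
$\Delta:=\Delta_m(A_1,\ldots,A_t)$.
\begin{itemize}
\item[(a)] If $t\le m^{0.7}$, then
$\Delta/K\ge0.4\,\omega+0.9\,\bar\Gamma-0.4\,\bar\Theta-o(1)$.
\item[(b)] If $t>m^{0.7}$, then $\Delta/K\ge2d$. If also $\bar Y\ge-1$, then
$\Delta/K\ge\bar\Gamma/50$.
\end{itemize}
\end{lemma}

\pf (a) Order the sets by increasing size, and take a uniform SDR of
$A_1,\ldots,A_{i-1}$. An element $v$ lying in $b$ of these sets is used with
probability at least $b/(b+|A_t|)$. Indeed, an SDR avoiding $v$ can be changed
in one place to use $v$ in $b$ ways, and each result arises at most $|A_t|$
times. So the expected number of representatives outside $A_i$ is at least
$\gamma_i:=\sum_{j<i}\Gamma_{ij}/(t+|A_t|)$. Therefore
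$N\ge\prod_i(|A_i|-i+1+\gamma_i)$, where $\gamma_i\le t$.

Let $z:=m+\bar Y$, $u_i:=Y_i-\bar Y$ and $P(y):=(y)_t$. We have
$\sum_iu_i^2=\frac1t\sum_{i<j}D_{ij}^2$ and
\[
\sum_i\frac{u_i}{z-i+1}=\frac1t\sum_{i<j}\frac{(u_j-u_i)(j-i)}{(z-i+1)(z-j+1)}
=\frac{1+o(1)}{m^2}\sum_iiu_i=\frac{1+o(1)}{2m^2}\sum_{i<j}D_{ij}.
\]
Expanding $\ln(1+u_i/(z-i+1))$ and $\ln(1+\gamma_i/(|A_i|-i+1))$ now gives
\[
N\ge P(z)\exp\Big(\binom t2\frac R{m^2}\Big),\qquad
R=\frac{1-o(1)}2\,\bar W-\frac{1+o(1)}{2t}\,\overline{D^2}.
\]
Here $tR/m=o(m)$, and $(\ln P)'=(1+o(1))t/m$ at all points $m+o(m)$. So
$N\ge P(z+\tau)$ with $\tau=(1+o(1))(t-1)R/(2m)$.

The polynomial $P$ is convex on $[t-1,\infty)$, and $P''=(2+o(1))K$ on
$[m-1,m+2]$. Hence, for $m+y\ge t-1$,
\[
P(m+y)-(m)_t-t(m)_{t-1}y\ge K(\psi(y)-o(1)),\qquad \psi(y):=\min\{y(y-1),1\}.
\]
Take $y=\bar Y+\tau$. As $\psi$ is Lipschitz and $t=o(m)$, we obtain
\[
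\Delta/K\ge\psi(\bar Y)+\frac12\bar W-\frac1{2t}\overline{D^2}
-o(1+\bar\Gamma+\bar\Theta).
\]
If $\psi(\bar Y)<1$, apply (\ref{sig}). Otherwise the first three terms sum to
at least $1+\bar\Gamma-\bar\Theta/4$. This proves (a).

(b) The slope of $L_t$ increases by at least $2K$ at $m$ and at $m+1$. So
Lemma~\ref{major} gives $\Delta\ge2Kd$.

Now let $\bar Y\ge-1$. Given an $l$-set $J\subseteq[t]$ and an SDR of
$(A_j)_{j\in J}$, delete its elements from the other $t-l$ sets and replace $m$
by $m-l$. For a quantity $\phi$ of this smaller system, let $\Sigma_l(\phi)$ be
its sum over the SDRs, averaged over $J$. Average (\ref{rec}) over $j$ and
iterate $h:=\lfloor t/10\rfloor$ times. This gives
\begin{equation}\label{iter}
\Delta=\Sigma_h(\Delta)
+\sum_{l=0}^{h-1}(t-l-1)(m-l-1)_{t-l-2}\,\Sigma_l(\bar\sigma).
\end{equation}
In each smaller system, sizes differ by at most $l+2m^{0.6}\le(t-l)/4$. By
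Lemma~\ref{major}, $\Sigma_h(\Delta)\ge0$ and
$\Sigma_l(\bar\sigma)\ge\Sigma_l(\bar\Gamma)\ge0$.

Let $t/20\le l<h$ and fix $i\ne j$. Choose $\Gamma_{ij}$ disjoint pairs, each
with one element in $A_i\setminus A_j$ and one in $A_j\setminus A_i$. The new
value of $\Gamma_{ij}$ is at least the number of pairs avoided by the SDR.
After one pair is deleted, the sets other than $A_i,A_j$ have average size at
least $m-4$. By Lemma~\ref{major} and convexity, the number of SDRs avoiding
that pair, averaged over $J\subseteq[t]\setminus\{i,j\}$, is at least
$L_l(m-4)\ge(m)_l/2$. Hence $\Sigma_l(\bar\Gamma)\ge(m)_l\bar\Gamma/2$. Since
$(m)_l(m-l-1)_{t-l-2}\ge(m-1)_{t-2}$, these values of $l$ contribute at least
$K\bar\Gamma/50$ to (\ref{iter}). \qed

\section{Families with few rainbow matchings}

In this section we describe the families that do at least as well as
lexicographic segments. Lemma~\ref{large} will handle large $m$, and the next
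lemma handles bounded $m$.

\begin{lemma}\label{small}
Fix $t\ge2$ and $m\ge t-1$. Let $f_1,\ldots,f_t$ be Boolean with
$m-o(1)\le\int f_i=O(1)$. Then, for $i\ne j$,
\[
\Delta_m(f_1,\ldots,f_t)\ge(m-1)_{t-2}\Delta_m(f_i,f_j)-o(1)\ge-o(1).
\]
\end{lemma}

\pf Apply Lemma~\ref{sparse} to all $f_i$ with a common set $Z$. We use
induction on $t$.

Let $t=2$ and $\int f_i=m+\varepsilon_i$. We need
$\sum_{v\in Z}a_v(f_1)a_v(f_2)\le m+\varepsilon_1\varepsilon_2+o(1)$. After
changing each $\varepsilon_i$ by $o(1)$, we have $\varepsilon_i\ge0$ and
$\sum_{v\in Z}a_v(f_i)\le m+\varepsilon_i$. Also $0\le a_v(f_i)\le1$. If
$\varepsilon_2\ge1$, our sum is at most
$m+\varepsilon_1\le m+\varepsilon_1\varepsilon_2$. Otherwise it is largest when
$a_v(f_2)$ is $1$ at the $m$ largest values of $a_v(f_1)$ and $\varepsilon_2$
at the next. So it is at most
$(1-\varepsilon_2)m+\varepsilon_2(m+\varepsilon_1)$, as needed.

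Let $t\ge3$. By Lemma~\ref{sparse}, $-o(1)\le Sf_i(e)\le1+o(1)$ for all $i$,
except on a set of measure $o(1)$. Off this set, $m-1-o(1)\le\int f_i^e=O(1)$,
so $\Delta_{m-1}(f_i^e:i\ne j)\ge-o(1)$ by induction. On this set, use the
trivial bound $\Delta_{m-1}\ge-O(1+\sum_i|Sf_i(e)|)$ and Cauchy--Schwarz. Thus
the integral in (\ref{rec}) is at least $-o(1)$, and the case $t=2$ completes
the proof. \qed

From now on, $t\ge2$ and $f_1,\ldots,f_t$ are Boolean functions with
\begin{equation}\label{hyp}
\int f_i=x\ \mbox{ for } i\in[t],\qquad t-1<x<n,\qquad m=\lfloor x\rfloor,
\qquad \Delta_m(f_1,\ldots,f_t)\le0 .
\end{equation}
We apply the notation of Section 3 to the random sets
$A_i:=\{e\in M:f_i(e)=1\}$. Note that
$\Delta_m(f_1,\ldots,f_t)=\E\Delta_m(A_1,\ldots,A_t)$.

\begin{lemma}\label{conc}
If (\ref{hyp}) holds, then $\E\omega$, $\E\bar\Gamma$ and $\E\bar\Theta$ are
all $o(1)$.
\end{lemma}

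\pf For $h=f_i-f_j$ we have $\|h\|^2=\E W_{ij}$, and (\ref{var}) gives
\begin{equation}\label{spec}
\E(2\Gamma_{ij}-\Theta_{ij})=\E(W_{ij}-D_{ij}^2)=\langle h,Sh\rangle
\ge\|P_1h\|^2-\frac{\E W_{ij}}{n-1}.
\end{equation}
In particular,
\begin{equation}\label{theta}
\E\bar\Theta\le(2+o(1))\E\bar\Gamma+o(1).
\end{equation}
We may pass to subsequences. If $m$ and $t$ are constant, then
$\E\bar\sigma\le o(1)$ by Lemma~\ref{small}, and we are done by (\ref{sig}) and
(\ref{theta}).

So let $m\to\infty$. By Lemma~\ref{mgf} with $\tau=\pm m^{-1/2}$, the event
that some $|Y_i|$ exceeds $m^{0.6}$ has probability $O(m\exp(-m^{0.1}))$. We
always have $\Delta/K\ge-m(m+\sum_i|Y_i|)$, and $\E|A_i|^2=O(m^2)$. By
Cauchy--Schwarz, we may therefore take expectations in Lemma~\ref{large} with
an error of $o(1)$. If $t\le m^{0.7}$, then part (a) and (\ref{theta}) finish
the proof.

If $t>m^{0.7}$, then part (b) gives $\E d=o(1)$ and
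$\E(\bar\Gamma;\bar Y\ge-1)=o(1)$. So $\bar Y<-1$ has probability $o(1)$. By
(\ref{var}), $\Var\bar W\le2\E\bar W$, and Cauchy--Schwarz gives
$\E\bar\Gamma=o(1+\E\bar W)$. Together with (\ref{theta}), this yields
$\E\bar\Gamma+\E\bar\Theta=o(1)$.

Let $p$ and $p'$ be the averages of $(Y_i-1)^+$ and $(1-Y_i)^+$. Then
$p-p'\le d$ and $pp'\le\bar\Theta$, so $p\le d+\sqrt{\bar\Theta}$. By the
symmetry $Y\mapsto1-Y$, the average of $(-Y_i)^+$ obeys the same bound. Hence
$\omega\le2d+2\sqrt{\bar\Theta}$, and $\E\omega=o(1)$. \qed

\begin{lemma}\label{stab}
If (\ref{hyp}) holds, then there is a star sum $c$ with $|x-\int c|\le1/2$ and
\[
\sum_j\big(\|f_j-c\|^2-1/2\big)^+=o(t).
\]
\end{lemma}

\pf By Lemma~\ref{conc}, we may relabel so that the numbers
\[
\tau_j:=\mathbb{P}(Y_j\notin\{0,1\})+\E(2\Gamma_{1j}+\Theta_{1j})
\]
satisfy $\tau_1=o(1)$ and $\sum_j\tau_j=o(t)$. So $\tau_j=o(1)$ uniformly on a
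set $J\ni1$ of $t-o(t)$ indices. Note that $\|f_j-f_1\|^2\le1+\tau_j$ for all
$j$.

Let $j\in J$ and $\nu:=\Var Y_j$. By Lemma~\ref{fkn} and Cauchy--Schwarz,
$\nu\le\E(Y_j-1/2)^2\le1/4+o(1+\nu)$. Thus $\nu\le1/4+o(1)$. By (\ref{P1}) and
(\ref{spec}), we also have $\max_v|a_v(f_j-f_1)|=o(1)$.

By Lemma~\ref{fkn}, there is a star sum $c$ with $\|f_1-c\|=O(1)$. By
(\ref{P1}), only $O(1)$ vertices have $|a_v(f_1-c)|>1/2$. For each of them, add
to $c$ the multiple of $\one_v$ given by the integer nearest to $a_v(f_1-c)$.
Distinct stars have inner product at most $1/n$. So $w_j:=f_j-c$ now satisfies
\begin{equation}\label{half}
\|w_j\|=O(1)\quad\mbox{and}\quad\max_v|a_v(w_j)|\le1/2+o(1)\qquad
\mbox{for } j\in J .
\end{equation}
By (\ref{var}) and Lemma~\ref{sparse}, for $j\in J$,
\begin{equation}\label{norm}
\|w_j\|^2=\Var Y_j+\langle w_j,Sw_j\rangle
\le1/4+\max_v|a_v(w_j)|\cdot\|w_j\|^2+o(1).
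\end{equation}
Hence $\|w_j\|^2\le1/2+o(1)$ for $j\in J$. For $j\notin J$ we have
$\|w_j\|^2\le4+2\tau_j$, and these terms sum to $o(t)$.

It remains to treat the case $|\int w_1|>1/2$. Then both $\int|w_1|$ and
$\|w_1\|^2$ are $1/2+o(1)$. By (\ref{norm}), $|a_v(w_1)|=1/2+o(1)$ for some
$v$, and $a_v(w_1)$ must have the sign of $\int w_1$. Add $\pm\one_v$ to $c$,
with this sign. Now $|x-\int c|\le1/2$ and (\ref{half}) still holds, so the
preceding argument applies again. \qed

\section{Proof of Theorem \ref{main}}

We keep the assumptions (\ref{hyp}). Let $c$ be given by Lemma~\ref{stab}, and
put $q:=\int c\in\{m,m+1\}$ and $\theta:=|x-q|$. If $q=m$, let
$g_i:=(f_i-c)^+$ and $h_i:=(c-f_i)^+$. If $q=m+1$, exchange these two
definitions. In both cases $\int g_i=\theta+\int h_i$, and $g_ih_j=0$ for all
$i,j$. Put
\[
\beta:=\sum_i\int h_i,\qquad
\chi:=\sum_{j<l}\ \sum_{e,e'\in M,\ e\ne e'}g_j(e)g_l(e')
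+\sum_j\sum_{e\in M}(g_j(e)-1)^+ .
\]

\begin{lemma}\label{local}
For every perfect matching $M$,
\[
\frac{\Delta_m(A_1,\ldots,A_t)}{(q-1)_{t-2}}\ge
\sum_i\sum_{j\ne i}X_{h_i}(1-X_{g_j})
+\frac{\chi}{n^5}\Big(1-\sum_iX_{h_i}\Big)^+ .
\]
\end{lemma}

\pf Let $a_i$ and $b_i$ be the sums over $M$ of $(f_i-c)^+$ and $(c-f_i)^+$.
Form a set $Q^+$ by taking each $e\in M$ with $c(e)\ge1$, together with
$c(e)-1$ new elements. Then $|Q^+|\ge q$ and $|Q^+\setminus A_i|=b_i$. Choose a
$q$-subset $Q$ of $Q^+$, and let $a_i':=|A_i\setminus Q|$ and
$b_i':=|Q\setminus A_i|$. We have $a_i'-b_i'=|A_i|-q=a_i-b_i$, $b_i'\le b_i$
and $a_i'\le a_i$.

Count the SDRs with at most one element outside $Q$. The union bound gives
\begin{align*}
N(A_1,\ldots,A_t)&\ge(q)_t-(q-1)_{t-1}\sum_ib_i'
+\sum_ja_j'\Big((q)_{t-1}-(q-1)_{t-2}\sum_{i\ne j}b_i'\Big)\\
&=(q)_t+(q)_{t-1}\sum_i(|A_i|-q)+(q-1)_{t-2}\sum_i\sum_{j\ne i}b_i'(1-a_j').
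\end{align*}
We may drop the primes. Indeed, if $c\ge0$ on $M$ then $Q=Q^+$, and otherwise
every $a_j\ge1$. For $q=m$, this is the assertion without its last term. For
$q=m+1$, we get the same by using $(q)_{t-1}=(m)_{t-1}+(t-1)(q-1)_{t-2}$ and
\[
\sum_i\sum_{j\ne i}b_i(1-a_j)=\sum_i\sum_{j\ne i}a_i(1-b_j)
-(t-1)\sum_i(|A_i|-q).
\]

Now suppose that all $h_i$ vanish on $M$ and $\chi>0$. Then
$|A_j\triangle Q|=X_{g_j}\le n$ for all $j$, so $\chi\le n^4$. Note that
$g_j(e)\ge2$ forces $g_l(e)\ge1$ for all $l$. So there are $j\ne l$ such that
$A_j\triangle Q$ and $A_l\triangle Q$ are nonempty and are not the same
singleton. Choose distinct representatives for these two sets. If $q=m$, then
$Q\subseteq A_i$ for all $i$, and we find $(q)_{t-2}$ SDRs not counted above.
If $q=m+1$, then $(q-2)_{t-2}$ injections into $Q$ were subtracted at least
twice. In both cases we gain at least $(q-1)_{t-2}/n$. \qed

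\noindent\textbf{Proof of Theorem \ref{main}.} We may assume that $|\F_i|=s$
for $i\in[t]$ and that there are fewer than $\lex(s)$ rainbow matchings. Then
the indicators $f_i$ satisfy (\ref{hyp}) with $x=s/n^{k-1}$, and
$\Delta:=\Delta_m(f_1,\ldots,f_t)<0$. Also $\theta=r/n^{k-1}$. Let
$\tilde g_i:=\frac1{t-1}\sum_{j\ne i}g_j$. Taking expectations in
Lemma~\ref{local} gives
\begin{equation}\label{def}
0<\frac{-\Delta}{(t-1)(q-1)_{t-2}}
\le\sum_i\langle h_i,U\tilde g_i\rangle-\beta .
\end{equation}

By Lemma~\ref{stab}, $\frac1{t-1}\sum_{j\ne i}\|g_j\|^2\le0.51$ and
$\|h_i\|^2\le n$. Let $p$ be as in Lemma~\ref{hyper}. The $g_j$ are
integer-valued, so $g_j^p\le g_j^{3/2}\le g_j^2$. By convexity and
Cauchy--Schwarz, $\int\tilde g_i^{\,p}\le\mu:=\min\{0.51,\sqrt{\theta+\beta}\}$.
By Lemma~\ref{hyper}, the restriction of $U\tilde g_i$ to the set where it
exceeds $0.9$ has norm at most $n(\mu/0.9)^{(n-2)/2}$. As
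$\sqrt{0.51/0.9}<0.76$, it follows that
\[
\sum_i\langle h_i,U\tilde g_i\rangle
\le0.9\beta+0.76^n\min\{1,\theta+\beta\}^3 .
\]
Comparing this with (\ref{def}), we get first $\beta<\theta$, and then
\begin{equation}\label{tiny}
\beta\le0.77^n\theta^3,\qquad -\Delta\le0.77^n\,t\,\theta\,(q-1)_{t-2}.
\end{equation}
Since $L_t(x)\ge t(x-m)(m)_{t-1}\ge t\theta(q-1)_{t-2}$ and $0.77<\ee^{-1/4}$,
this proves (i).

\medskip

Now assume the hypothesis of (ii); we derive a contradiction. We have
$\lambda\theta=r/(n-1)^{k-1}\le n$. So (\ref{tiny}) gives
$\lambda^3\beta\le n^{-10}$. Note that $(n/(n-2))^{k-1}\le\lambda^3$.

Condition on $M$ containing one or two given edges from the supports of the
$g_j$. All $h_i$ vanish on these edges, so the conditional expectation of
$\sum_iX_{h_i}$ is at most $\lambda^3\beta\le1/2$. Let
$\eta:=\max_{i,e}\sum_{j\ne i}(Ug_j(e)-1)$. Then Lemma~\ref{local} gives
$0>-\beta\eta+\E\chi/(2n^5)$. Thus $\eta>0$ and
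\begin{equation}\label{chi}
\lambda^3\Big(\sum_{j<l}N(g_j,g_l)+\sum_j\int(g_j-1)^+\Big)
=\lambda^3\,\E\chi\le n^{-4}\eta .
\end{equation}

Suppose $t\ge3$, and let $i,e$ attain $\eta$. For $j\ne i$, consider the
support of $g_j^e$ in $[n-1]^k$. By (\ref{chi}), the measures of these supports
sum to at least $t-1+\eta/2$. Let $G,G'$ be the two largest, with measures
$z\ge z'$. Then $N(G,G')\le n^{-4}\eta$, again by (\ref{chi}). Moreover,
\[
z+(t-2)z'\ge t-1+\eta/2,\qquad 1<z\le\lambda(\theta+\beta)\le t-1-\frac C{2n}.
\]
The first inequality gives $z+z'-2\ge\eta/(2t)$. So $z>9/8$, by
Lemma~\ref{cross}(a). Since $\eta\le t^2$, Lemma~\ref{cross}(b) gives
$zz'=O(1/n)$. On the other hand, $zz'\ge z(t-1-z)/(t-2)\ge C/(2n)$ by
concavity, provided $n\ge C$. This is a contradiction when $C$ is large enough.

Finally, suppose $t=2$. Put $\beta_j:=\int h_j$, and let $e_j$ attain
$\eta_j:=\max_e(Ug_j(e)-1)$. Since $\lambda\theta\le1$, we have
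$\eta_j\le\lambda\beta_j$. We may assume $\eta=\eta_1$, so $\beta_1>0$. By
(\ref{def}), $\beta_1\eta_2+\beta_2\eta_1>0$, and hence
$\eta_2>-\lambda\beta_2$. Let $G_j$ be the support of $g_j^{e_j}$, with measure
$z_j$. By (\ref{chi}),
\[
1+\eta/2\le z_1\le1+\lambda\beta,\qquad|z_2-1|\le2\lambda\beta .
\]
Move $G_2$ into the copy of $[n-1]^k$ containing $G_1$, by exchanging the
vertices of $e_1$ and $e_2$ in each class. A vertex shared by an edge of $G_1$
and an edge of $G_2$ is not moved, so no new disjoint pairs arise. Therefore
$N(G_1,G_2)\le n^{-4}\eta\le\lambda\beta$ by (\ref{chi}). As
$((n-1)/(n-2))^{k-1}\le\lambda^2$ and $\lambda^3\beta\le n^{-10}$,
Lemma~\ref{cross}(c) applies in $[n-1]^k$. It gives $N(G_1,G_2)\ge\eta/4$, a
contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AH} R. Aharoni and D. Howard, A rainbow $r$-partite version of the
Erd\H{o}s--Ko--Rado theorem, {\it Combin. Probab. Comput.} 26 (2017), 321--337.

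\bibitem{CLZ} M. Cao, M. Lu and H. Zhang, Matching stability in balanced
partite hypergraphs, arXiv:2612.50945.

\bibitem{CLL} E. Carlen, E. H. Lieb and M. Loss, An inequality of Hadamard type
for permanents, {\it Methods Appl. Anal.} 13 (2006), 1--17.

\bibitem{DGS} S. Das, W. Gan and B. Sudakov, The minimum number of disjoint
pairs in set systems and related problems, {\it Combinatorica} 36 (2016),
623--660.

\bibitem{Er} P. Erd\H{o}s, A problem on independent $r$-tuples, {\it Ann. Univ.
Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965), 93--95.

\bibitem{FK} P. Frankl and A. Kupavskii, The Erd\H{o}s Matching Conjecture and
concentration inequalities, {\it J. Combin. Theory Ser. B} 157 (2022),
366--400.

\bibitem{FKN} E. Friedgut, G. Kalai and A. Naor, Boolean functions whose
Fourier transform is concentrated on the first two levels, {\it Adv. in Appl.
Math.} 29 (2002), 427--437.

\bibitem{HLS} H. Huang, P.-S. Loh and B. Sudakov, The size of a hypergraph and
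its matching number, {\it Combin. Probab. Comput.} 21 (2012), 442--450.

\bibitem{KR} L. Keough and A. J. Radcliffe, Graphs with the fewest matchings,
arXiv:1310.1879.

\bibitem{KK} S. Kiselev and A. Kupavskii, Rainbow matchings in $k$-partite
hypergraphs, {\it Bull. Lond. Math. Soc.} 53 (2021), 360--369.

\bibitem{KP} A. Kupavskii and E. Popova, Satisfying sequences for rainbow
partite matchings, arXiv:2502.03105.

\bibitem{LY} H. Lu and X. Yu, On rainbow matchings for hypergraphs,
arXiv:1611.01735.

\end{thebibliography}

\end{document}
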